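\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\K}{{\mathbb K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Duf}{\operatorname{Duf}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}

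\begin{document}

\title[Ghost divisors and centres]{Ghost divisors and the centre of the enveloping algebra of a Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the centre of the enveloping algebra of every finite dimensional Lie superalgebra whose odd bracket has non zero determinant. No reductivity, invariant form or root system is needed. The answer comes from a restriction theorem of Chevalley type, which also applies to non reductive symmetric pairs. Using Gorelik elements, we show that Duflo's conjecture on invariant differential operators is false for symmetric superspaces.
\end{abstract}

\maketitle
{\scriptsize \tableofcontents}

\section*{Introduction.}

Duflo and Petracci \cite{DP} computed the Jacobian of the exponential map of a symmetric superspace. They deduced a formula for the elements introduced by Gorelik \cite{Go1}, and their formula uses no structure theory. The classical use of such Jacobians is to describe the centre of an enveloping algebra. Let $\g=\g_0\oplus\g_1$ be a finite dimensional Lie superalgebra over an algebraically closed field $\K$ of characteristic $0$. Let $Z(\g)=U(\g)^\g$ be the centre of $U(\g)$, in the super sense, and $\beta:S(\g)\to U(\g)$ the symmetrization. Put
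\begin{equation}\label{eq:duf}
\Duf=\beta\circ j^{1/2}(\partial),\qquad
j(x)=\Ber_\g\left(\frac{\sh(\ad x/2)}{\ad x/2}\right).
\end{equation}
By Duflo \cite{Du1} when $\g_1=0$, and by Kontsevich \cite[\S 8.3]{Ko} in general, \emph{the map $\Duf$ restricts to an isomorphism of algebras from $S(\g)^\g$ onto $Z(\g)$}.

It remains to say what this algebra is. For the basic classical and queer Lie superalgebras, the answer is the Harish-Chandra theorem of Berezin, Kac, Sergeev and Gorelik \cite{Ber,Ka,Se1,Se2,Go2}. It is stated and proved in terms of a Cartan subalgebra and its roots. We give an answer which needs neither.

\medskip
\noindent{\bf Formula for the central elements.}
We view $S(\g_0)$ as the algebra of polynomial functions on $\g_0^*$. Choose bases $(a_i)$ of $\g_0$ and $(x_r)$ of $\g_1$, and put
\begin{equation}\label{eq:delta}
B_{rs}=[x_r,x_s]\in S(\g_0),\qquad \Delta=\det(B_{rs}).
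\end{equation}
Our hypothesis is $\Delta\neq0$. This is Bell's criterion for $U(\g)$ to be prime. It holds for all classical simple Lie superalgebras except the periplectic ones \cite{Bell}, and for many which are far from reductive.

We call the hypersurface $\Delta=0$ the \emph{ghost divisor}. For $\xi\in\g_0^*$, the odd part of the isotropy algebra of $\xi$ is
$$\g_1^\xi=\{x\in\g_1 : \xi([x,\g_1])=0\}.$$
It is non zero exactly on the ghost divisor. Let $c$ be the largest value of $\dim\g_1^\xi$ at the general points of the components of this divisor. With $(B^{rs})$ the inverse of the matrix $(B_{rs})$, define
\begin{equation}\label{eq:nabla}
\nabla=\sum_{r,s,i}B^{rs}\,x_r\,[a_i,x_s]\,\frac{\partial}{\partial a_i}.
\end{equation}
This is a nilpotent even derivation of $S(\g)[\Delta^{-1}]$. We prove (see subsection \ref{sub:centre}):

\begin{theorem}\label{thm:A}
Assume that $\Delta\ne0$, and put
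$$\CZ=\{f\in S(\g_0)^{\g_0} : \nabla^kf\in S(\g)\text{ for }1\le k\le c/2\}.$$
Then $\CZ$ is a subalgebra of $S(\g_0)^{\g_0}$, and $f\mapsto\Duf(e^{\nabla/2}f)$ is an isomorphism of algebras from $\CZ$ onto $Z(\g)$.
\end{theorem}

The bound $c/2$ cannot be lowered (example \ref{ex:sharp}). When the multiplicities of the ghost divisor are at most $2$, the conditions become geometric. For $f\in S(\g_0)$, the differential $df(\xi)$ is an element of $\g_0$. We prove (see theorems \ref{thm:iso} and \ref{thm:normal}):

\begin{theorem}\label{thm:B}
Assume that $\Delta$ is non zero and is not divisible by the cube of a non constant polynomial. Then
\begin{equation}\label{eq:B}
Z(\g)\simeq\CZ=\{f\in S(\g_0)^{\g_0} : [df(\xi),\g_1^\xi]=0\text{ for all }\xi\in\g_0^*\},
\end{equation}
and $Z(\g)$ is an integrally closed domain. If moreover $\tr_{\g_1}(\ad a)=0$ for all $a\in\g_0$, then either $\CZ=S(\g_0)^{\g_0}$ or $Z(\g)$ is not Noetherian.
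\end{theorem}

Here are a reductive and a non reductive instance of Theorem \ref{thm:B}.

\begin{example}
Let $\g=\gl(m|n)$, and identify $\g_0^*$ with $\g_0$ by the supertrace form. If $\xi$ has eigenvalues $\lambda_i$ and $\mu_k$ on the two blocks, then $\Delta$ is proportional to $\prod(\lambda_i-\mu_k)^2$. Formula (\ref{eq:B}) says that $\partial f/\partial\lambda_i+\partial f/\partial\mu_k$ vanishes when $\lambda_i=\mu_k$. These are the supersymmetric polynomials.
\end{example}

\begin{example}
Let $\g$ be the four dimensional super Poincar\'e algebra. Thus $\g_0=\mathfrak{so}(4)\ltimes\K^4$, the odd part is the sum $S_+\oplus S_-$ of the half spin modules, and the odd bracket is $S_+\otimes S_-\simeq\K^4$. Then $\Delta$ is proportional to the square of the quadratic form on momenta. Every element of $S(\g_0)^{\g_0}$ satisfies the condition in (\ref{eq:B}), so $Z(\g)\simeq Z(\g_0)$ (example \ref{ex:poincare}).
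\end{example}

Theorem \ref{thm:A} also treats the Takiff superalgebras $\g\otimes\K[t]/(t^N)$ uniformly. If $\g$ satisfies the hypothesis of Theorem \ref{thm:B}, a single first order condition describes their centres, for every $N$ (corollary \ref{cor:takiff}).

\medskip
\noindent{\bf Symmetric superspaces.}
Let $\g=\h\oplus\q$ be a symmetric pair, and suppose that $\h$ acts on $\q$ with supertrace zero. The algebra of invariant differential operators on $G/H$ is
$$D(\g,\h)=(U(\g)/U(\g)\h)^\h .$$
For Lie algebras, Duflo proved that it is commutative \cite{Du2}, and the conjecture which bears his name \cite{Du3} predicts an isomorphism with $S(\q)^\h$. The square root of the Jacobian provides one for several classes of pairs \cite{Ro,AM,CT}. The formulas of \cite{DP} and the theorem of Kontsevich are insensitive to parity, so one might expect the conjecture to be so as well.

Our restriction theorem does extend: it computes $S(\q)^\h$ for every pair which satisfies the analogue of $\Delta\ne0$ (corollary \ref{cor:sym}). The isomorphism does not (see subsection \ref{sub:duflo}):

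\begin{theorem}\label{thm:C}
Let $\K=\C$. The algebras $D(\g,\h)$ and $S(\q)^\h$ are not isomorphic for the pair $(\osp(1|2),\mathfrak{sp}(2))$, nor for the pairs $(\osp(2|2n),\osp(1|2n))$ with $n\geq1$.
\end{theorem}

In particular, no formula which is valid for all symmetric superpairs can prove Duflo's conjecture.

\medskip
\noindent{\bf Method and earlier work.}
Restriction to the even part has been the standard tool since Berezin \cite{Ber}. Its injectivity, and the use of the invariant of $U(\g)/U(\g)\g_0$ to produce invariant polynomials, are in Sergeev \cite{Se2}; see also \cite{Go1}. The work closest to ours is that of Alldridge, Hilgert and Zirnbauer \cite{AHZ}. For reductive symmetric superpairs of even type, they extend a polynomial on a Cartan subspace to a rational invariant, and they express its regularity by powers of rational differential operators attached to odd roots. Their result is completed in \cite{RSS}, and its quantum counterparts are in \cite{Al,RSSS}. Outside the reductive case, particular families have been studied, for instance currents of $\gl(1|1)$ in \cite{MM} and Takiff superalgebras of $\osp(1|2n)$ in \cite{Tak}.

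We replace the operators attached to roots by the single operator $\nabla$. It arises from an Euler vector field tangent to the orbits, a device borrowed from the splitting theorems of differential geometry \cite{BLM}. We then show that the poles of $\nabla^kf$ are controlled by the odd isotropy in codimension one.

\medskip
\noindent{\bf Hypotheses and limits.}
All Lie superalgebras are finite dimensional. We do not determine the centre when $\Delta=0$; in that case we only prove that the condition in (\ref{eq:B}) is necessary (lemma \ref{lem:necessary}). Nor do we compute the product of $D(\g,\h)$ for a general pair. The proofs quote three results: the theorem of Duflo and Kontsevich recalled above, the formula of \cite{DP} recalled in subsection \ref{sub:gorelik}, and a rank one case of \cite{RSSS} for the second family in Theorem \ref{thm:C}.

\section{Rational invariants.}

\subsection{Notation.}\label{sub:not}
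In this section and the next, $\h$ is a Lie superalgebra and $V=V_0\oplus V_1$ is a finite dimensional $\h$-module. We put $q=\dim V_1$.

Let $R=S(V_0)$ be the algebra of polynomial functions on $V_0^*$, and $L$ its field of fractions. Let $\Lambda=S(V_1)$, an exterior algebra on $q$ generators. We have
$$S(V)=R\otimes\Lambda\subset A:=L\otimes\Lambda .$$
The word \emph{degree} always refers to the degree in $\Lambda$. Let $I\subset A$ be the ideal generated by $V_1$, so that $I^{q+1}=0$. The component of degree $0$ defines an algebra homomorphism $\res:A\to L$.

The algebra $\h$ acts on $S(V)$ by derivations, and these extend uniquely to the localization $A$. We write $\rho$ for this action. The operators $\rho(\h_0)$ preserve the degree. For $x\in\h_1$ we have
\begin{equation}\label{eq:split}
\rho(x)=\iota_x+\nu_x,
\end{equation}
where $\iota_x$ and $\nu_x$ are the odd derivations of degrees $-1$ and $+1$ defined by
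$$\iota_x(w)=0,\quad \iota_x(v)=x\cdot v,\qquad \nu_x(w)=x\cdot w,\quad\nu_x(v)=0$$
for $w\in V_0$ and $v\in V_1$. The derivation $\iota_x$ is $L$-linear. We identify it with the element $v\mapsto x\cdot v$ of $R\otimes V_1^*$.

For $\xi\in V_0^*$, put
\begin{equation}\label{eq:corank}
c(\xi)=\dim\{v\in V_1 : \xi(\h_1\cdot v)=0\}.
\end{equation}
This is the codimension in $V_1^*$ of the space of values at $\xi$ of the $\iota_x$.

\begin{definition}
The module $V$ is \emph{non degenerate} if $c(\xi)=0$ for some $\xi$. Equivalently, the $\iota_x$ span $L\otimes V_1^*$ over $L$.
\end{definition}

Until the end of section \ref{sec:pol} we assume that $V$ is non degenerate.

\subsection{An Euler operator.}\label{sub:euler}
Let $\CD$ be the left $A$-module of derivations of $A$ generated by $\rho(\h)$. By the Leibniz rule, it is closed under the bracket. An element $F\in A$ is $\h$-invariant if and only if $\CD F=0$.

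Let $(v_r)$ be a basis of $V_1$, and let $\partial_r$ be the odd $L$-linear derivation with $\partial_r(v_s)=\delta_{rs}$. Choose $\gamma_{rs}\in L$ and $x_s\in\h_1$ such that $\partial_r=\sum_s\gamma_{rs}\iota_{x_s}$. Put
\begin{equation}\label{eq:E}
D_r=\sum_s\gamma_{rs}\,\rho(x_s),\qquad
E=\sum_r v_rD_r,\qquad
\nabla=-\sum_{r,s}\gamma_{rs}\,v_r\,\nu_{x_s}.
\end{equation}
Then $D_r$ and $E$ belong to $\CD$, and $D_r(v_s)=\delta_{rs}$. The derivation $\nabla$ is even and has degree $2$. Since $\sum v_r\partial_r$ is the degree operator, (\ref{eq:split}) gives
\begin{equation}\label{eq:Edeg}
E=\deg-\nabla .
\end{equation}
In particular, $E$ acts on $I^k/I^{k+1}$ as the multiplication by $k$.

\begin{lemma}\label{lem:kernel}
The map $\res:\ker E\to L$ is bijective, with inverse $f\mapsto e^{\nabla/2}f$.
\end{lemma}
\begin{proof}
Let $F^{(m)}$ be the component of degree $m$ of $F\in A$. By (\ref{eq:Edeg}), the equation $EF=0$ means that $mF^{(m)}=\nabla F^{(m-2)}$ for all $m\geq1$. Its solutions are given by $F^{(2k+1)}=0$ and $F^{(2k)}=\nabla^kF^{(0)}/(2^kk!)$, with $F^{(0)}$ arbitrary.
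\end{proof}

\subsection{Extension of the even invariants.}

\begin{proposition}\label{prop:rational}
The map $\res$ is an isomorphism of algebras from $A^\h$ onto $L^{\h_0}$. Its inverse is $f\mapsto e^{\nabla/2}f$.
\end{proposition}
\begin{proof}
An invariant is killed by $E$, and its component of degree $0$ is killed by $\h_0$. In view of lemma \ref{lem:kernel}, it remains to prove that $F=e^{\nabla/2}f$ is invariant when $f\in L^{\h_0}$. We show by induction that $\CD F\subset I^k$ for all $k\geq1$. Since $I$ is nilpotent, this is enough.

For $a\in\h_0$ we have $\res(\rho(a)F)=\rho(a)f=0$. For $x\in\h_1$ the element $\rho(x)F$ is odd. Hence $\CD F\subset I$.

Suppose that $\CD F\subset I^k$, with $k\geq 1$. Let $X\in\CD$ have parity $|X|$. We have
$$[X,E]=\sum_rX(v_r)D_r+(-1)^{|X|}\sum_rv_r\,[X,D_r].$$
Apply both sides to $F$. The left hand side gives $-E(XF)$, which is congruent to $-k\,XF$ modulo $I^{k+1}$. The last sum gives an element of $I^{k+1}$, because $[X,D_r]\in\CD$. Therefore
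\begin{equation}\label{eq:step}
k\,XF+\sum_rX(v_r)\,D_rF\in I^{k+1}.
\end{equation}
For $X=D_s$ this reads $(k+1)D_sF\in I^{k+1}$. So all the $D_sF$ lie in $I^{k+1}$, and then (\ref{eq:step}) gives $XF\in I^{k+1}$ for every $X$.
\end{proof}

\begin{remark}
If $\dim\h_1>q$, the operator $\nabla$ may depend on the choice of the $\gamma_{rs}$. By proposition \ref{prop:rational}, the elements $\nabla^kf$ with $f\in L^{\h_0}$ do not.
\end{remark}

\section{Polynomial invariants.}\label{sec:pol}

\subsection{Poles along a hypersurface.}\label{sub:poles}
Let $p\in R$ be irreducible. We denote by $\CO_p\subset L$ the local ring of the hypersurface $p=0$, and by $\kappa_p$ its residue field. We say that an element of $A$ is \emph{regular at $p$} if it belongs to $\CO_p\otimes\Lambda$. This subalgebra is stable under the $\iota_x$ and the $\nu_x$. An element which is regular at every $p$ belongs to $S(V)$.

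Let $c_p$ be the value of $c(\xi)$ at a general point of the hypersurface. Thus the $\iota_x$ span a subspace of dimension $q-c_p$ in $\kappa_p\otimes V_1^*$. Let $c$ be the largest of the $c_p$, or $0$ if $V_0=0$.

For $f\in L^{\h_0}$ we write
$$f_k=\frac{\nabla^kf}{2^k\,k!}\in L\otimes\Lambda^{2k}.$$
By proposition \ref{prop:rational} and (\ref{eq:split}), we have
\begin{equation}\label{eq:rec}
\iota_xf_k=-\nu_xf_{k-1}\qquad\text{for }x\in\h_1,\ k\geq1 .
\end{equation}

\begin{lemma}\label{lem:local}
If $f_{k-1}$ is regular at $p$ and $2k>c_p$, then $f_k$ is regular at $p$.
\end{lemma}
\begin{proof}
Choose $y_1,\dots,y_{q-c_p}\in\h_1$ such that the $\iota_{y_r}$ are linearly independent over $\kappa_p$. Since $\CO_p$ is local, they can be completed to a basis of $\CO_p\otimes V_1^*$. Let $(w_1,\dots,w_q)$ be the dual basis of $\CO_p\otimes V_1$, and expand $f_k$ in monomials in the $w_r$, with coefficients in $L$.

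Each monomial has $2k>c_p$ distinct factors. So it contains some $w_r$ with $r\leq q-c_p$. Up to sign, its coefficient is then one of the coefficients of $\iota_{y_r}f_k$. By (\ref{eq:rec}), these belong to $\CO_p$.
\end{proof}

\subsection{The restriction theorem.}

\begin{theorem}\label{thm:chev}
Let $V$ be a non degenerate module over a Lie superalgebra $\h$. Then $\res$ is an isomorphism of algebras from $S(V)^\h$ onto
$$\{f\in S(V_0)^{\h_0} : \nabla^kf\in S(V)\text{ for }1\le k\le c/2\},$$
with inverse $f\mapsto e^{\nabla/2}f$. For $f\in S(V_0)^{\h_0}$ to be in the image, it is enough that $\nabla^kf$ be regular at $p$ whenever $2\leq 2k\leq c_p$.
\end{theorem}
\begin{proof}
By proposition \ref{prop:rational}, $\res$ is injective on $S(V)^\h$, and $f\in R^{\h_0}$ is in the image if and only if all the $f_k$ belong to $S(V)$. So the stated conditions are necessary. Conversely, suppose that $f_k$ is regular at $p$ whenever $2k\leq c_p$. By lemma \ref{lem:local} and induction on $k$, every $f_k$ is regular at every $p$.
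\end{proof}

\section{The centre of the enveloping algebra.}

\subsection{The adjoint module.}\label{sub:centre}
We take $\h=V=\g$ and use the bases $(a_i)$ and $(x_r)$ of the introduction. Then $c(\xi)=\dim\g_1^\xi$, and $\iota_{x_r}=\sum_sB_{rs}\partial_s$. For $f\in R$ we put $df=\sum_i\frac{\partial f}{\partial a_i}\,a_i\in R\otimes\g_0$, and we extend the bracket $L$-bilinearly. With this notation,
\begin{equation}\label{eq:nu}
\nu_xf=-[df,x]\qquad\text{for }x\in\g_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The adjoint module is non degenerate exactly when $\Delta\ne0$. In this case we can take $\gamma_{rs}=B^{rs}$. By (\ref{eq:nu}), the operator $\nabla$ of (\ref{eq:E}) is then the operator (\ref{eq:nabla}). Theorem \ref{thm:chev} says that $e^{\nabla/2}$ is an isomorphism of algebras from $\CZ$ onto $S(\g)^\g$. We compose it with the isomorphism $\Duf$ of Duflo and Kontsevich.
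\end{proof}

The first condition has a simple form. By (\ref{eq:rec}) and (\ref{eq:nu}), for $f\in R^{\g_0}$ we have
\begin{equation}\label{eq:first}
\iota_yf_1=[df,y]\qquad\text{for }y\in L\otimes\g_1 .
\end{equation}
Hence $\partial_rf_1=\sum_sB^{rs}[df,x_s]$. Since $2f_1=\sum x_r\partial_rf_1$, the element $\nabla f$ is polynomial if and only if the matrix $(\ad df)|_{\g_1}\,B^{-1}$ is polynomial. We obtain:

\begin{corollary}\label{cor:first}
Assume that $\Delta\neq0$.

i) If $c\leq1$, then $Z(\g)\simeq S(\g_0)^{\g_0}\simeq Z(\g_0)$.

ii) If $c\leq3$, then $Z(\g)$ is isomorphic to the algebra of those $f\in S(\g_0)^{\g_0}$ for which $(\ad df)|_{\g_1}\,B^{-1}$ has polynomial entries.
\end{corollary}

\begin{example}\label{ex:sharp}
Let $\g_0$ have basis $z,h$ and let $\g_1$ have basis $x_i,y_i$ with $1\le i\le m$. The non zero brackets are
$$[x_i,y_i]=z,\qquad [h,x_i]=x_i,\qquad [h,y_i]=-y_i .$$
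For $m=1$ this is $\gl(1|1)$. We have $c=2m$ and
$$\nabla=-\frac{2}{z}\Big(\sum_i x_iy_i\Big)\frac{\partial}{\partial h}.$$
So $\CZ$ consists of the $f\in\K[z,h]$ such that $z^k$ divides $\partial^kf/\partial h^k$ for $1\le k\leq m$. The polynomial $z^{m-1}h^m$ satisfies all these conditions except the last one.
\end{example}

\subsection{Isotropy algebras.}\label{sub:iso}

\begin{lemma}\label{lem:necessary}
Let $\g$ be any Lie superalgebra, $F\in S(\g)^\g$ and $f=\res F$. Then $[df(\xi),\g_1^\xi]=0$ for all $\xi\in\g_0^*$.
\end{lemma}
\begin{proof}
The component of degree $1$ of the equation $\rho(x)F=0$ is $\iota_xF^{(2)}=[df,x]$. If $x\in\g_1^\xi$, then $\iota_x$ vanishes at $\xi$.
\end{proof}

Assume that $\Delta\ne0$, and let $p$ be an irreducible factor of $\Delta$, of multiplicity $m_p$. A symmetric bilinear form over a discrete valuation ring in which $2$ is invertible can be diagonalized. So $\CO_p\otimes\g_1$ has a basis $(y_r)$ such that
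\begin{equation}\label{eq:diag}
B(y_r,y_s)=\delta_{rs}\,u_r\,p^{e_r},\qquad u_r\in\CO_p^\times,\quad e_1\geq e_2\geq\dots\geq0 .
\end{equation}
We have $\sum e_r=m_p$. At a general point $\xi$ of the hypersurface $p=0$, the vectors $y_r(\xi)$ with $e_r>0$ form a basis of $\g_1^\xi$. In particular $c_p\leq m_p$.

We say that $\Delta$ is \emph{cube free} if $\Delta\neq0$ and $m_p\le2$ for all $p$. In this case, either $c_p\leq1$, or $c_p=2$ and $(e_r)=(1,1,0,\dots,0)$. When $c_p=2$, we put
\begin{equation}\label{eq:theta}
\theta_p(g)=\big([dg,y_1],\,[dg,y_2]\big)\bmod p\qquad\text{for }g\in\CO_p .
\end{equation}
This is a derivation of $\CO_p$ with values in $\kappa_p\otimes(\g_1\oplus\g_1)$.

\begin{theorem}\label{thm:iso}
Assume that $\Delta$ is cube free. For $f\in S(\g_0)^{\g_0}$, the following are equivalent:
\begin{enumerate}
\item[i)] $f\in\CZ$;
\item[ii)] $[df(\xi),\g_1^\xi]=0$ for all $\xi\in\g_0^*$;
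\item[iii)] $\theta_p(f)=0$ for all $p$ such that $c_p=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
By lemma \ref{lem:necessary}, i) implies ii). Evaluating at the general points of $p=0$, we see that ii) implies iii).

Assume iii). By theorem \ref{thm:chev}, it is enough to show that $f_1$ is regular at each $p$ with $c_p=2$. Let $(\partial'_r)$ be the basis dual to $(y_r)$. By (\ref{eq:diag}) we have $\iota_{y_r}=u_rp^{e_r}\partial'_r$, so (\ref{eq:first}) gives
$$\partial'_rf_1=u_r^{-1}p^{-e_r}[df,y_r].$$
This is regular at $p$ for $r>2$ because $e_r=0$, and for $r\leq2$ by iii). Hence $f_1=\frac12\sum y_r\partial'_rf_1$ is regular at $p$.
\end{proof}

The Jacobi identity implies that the derivation $\theta_p$ is tangent to the ghost divisor. This generalizes the fact that an isotropic root is orthogonal to itself.

\begin{lemma}\label{lem:tangent}
Assume that $\Delta$ is cube free and that $c_p=2$. Then $\theta_p(p)=0$, so that $\theta_p$ induces a derivation of the field $\kappa_p$.
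\end{lemma}
\begin{proof}
Let $r\in\{1,2\}$, let $\xi$ be a general point of $p=0$, and put $x=y_r(\xi)\in\g_1^\xi$. For $\eta$ near $\xi$ we have
$$\eta([y_r(\eta),y_r(\eta)])=u_r(\eta)\,p(\eta).$$
Differentiate at $\eta=\xi$. The terms which involve the derivative of $y_r$ vanish, because $\xi([x,\g_1])=0$. There remains $[x,x]=u_r(\xi)\,dp(\xi)$. Since $[[x,x],x]=0$, we get $[dp(\xi),x]=0$.
\end{proof}

\begin{example}\label{ex:classical}
The determinant $\Delta$ is cube free for $\gl(m|n)$, $\osp(m|2n)$, $D(2,1;\alpha)$, $F(4)$, $G(3)$ and $\q(n)$. Indeed, since $\g_0$ is reductive, the irreducible factors of $\Delta$ are invariant. Therefore they have non constant restrictions to a Cartan subalgebra of $\g_0$. Up to a non zero scalar, the restriction of $\Delta$ is $\prod_i\lambda_i\prod_{i\ne k}(\lambda_i+\lambda_k)$ for $\q(n)$, and it is the product of the $(\lambda,\alpha)$ over the odd roots $\alpha$ in the other cases. No linear factor occurs three times. So Theorem \ref{thm:B} applies to all these algebras at once.
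\end{example}

\begin{example}\label{ex:poincare}
Let $\g$ be the super Poincar\'e algebra of the introduction, and $\xi$ a general point of the ghost divisor. The momentum $P=\xi|_{\K^4}$ is a non zero null vector, and $\g_1^\xi$ is the sum of a line in $S_+$ and a line in $S_-$. For $f\in S(\g_0)^{\g_0}$, the element $df(\xi)$ stabilizes $\xi$, so it preserves these two lines. Its component in $\mathfrak{so}(4)$ lies in the stabilizer $\mathfrak{so}(2)\ltimes\K^2$ of $P$, and fixes the restriction of $\xi$ to this stabilizer. That restriction is general, so the component lies in $\K^2$ and acts nilpotently on $\g_1$. Translations act by zero on $\g_1$. Hence $df(\xi)$ kills both lines, and $f\in\CZ$ by theorem \ref{thm:iso}.
\end{example}

\subsection{Takiff superalgebras.}
For $N\geq1$, let $\g^{(N)}=\g\otimes\K[t]/(t^N)$. The multiplicities of its ghost divisor grow with $N$, but the integer $c$ remains bounded.

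\begin{corollary}\label{cor:takiff}
Assume that the determinant $\Delta$ of $\g$ is non zero, and let $m$ be the largest multiplicity of its irreducible factors. Then Theorem \ref{thm:A} applies to $\g^{(N)}$, with $c\leq m$. In particular, if $m\leq3$ the centre of $U(\g^{(N)})$ is given by corollary \ref{cor:first} ii), and if $m\leq1$ it is isomorphic to $Z(\g_0^{(N)})$.
\end{corollary}
\begin{proof}
We identify the dual of $\g_0^{(N)}$ with $\g_0^*\otimes\K[t]/(t^N)$, by taking the coefficient of $t^{N-1}$. The odd isotropy of a point $\xi(t)$ is then the kernel of the matrix $B(\xi(t))$ acting on $\g_1\otimes\K[t]/(t^N)$. It is zero if and only if $\Delta(\xi(0))\ne0$. So the determinant of $\g^{(N)}$ is non zero, and the components of its ghost divisor are the hypersurfaces $p(\xi(0))=0$, where $p$ is an irreducible factor of $\Delta$.

A general point of such a component lifts to an arc in $\g_0^*[[t]]$ along which $p$ vanishes to order $1$ and the other factors of $\Delta$ are units. Along this arc, the elementary divisors $t^{k_1},t^{k_2},\dots$ of $B$ satisfy $\sum k_r=m_p$. The kernel modulo $t^N$ has dimension $\sum\min(k_r,N)\leq m_p$.
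\end{proof}

\begin{example}
For $\g=\osp(1|2n)$, the polynomial $\Delta$ is the determinant of a generic symmetric matrix, which is irreducible. So $Z(\g^{(N)})\simeq Z(\mathfrak{sp}(2n)^{(N)})$; compare \cite{Tak}.

For $\g=\gl(1|1)$, use the notation of example \ref{ex:sharp}, and put $z_k=z\otimes t^k$ and $h_k=h\otimes t^k$. The centre of $U(\g^{(N)})$ is isomorphic to the algebra of polynomials $f$ in the $z_k$ and $h_k$ such that
$$\Big(\sum_{k=0}^{N-1} z_{N-1-k}\,t^k\Big)^{-1}\ \sum_{k=0}^{N-1}\frac{\partial f}{\partial h_k}\,t^k$$
has polynomial coefficients modulo $t^N$. Compare the cancellation property in \cite{MM}.
\end{example}

\section{Gorelik elements and symmetric superspaces.}

\subsection{Gorelik elements and chain conditions.}\label{sub:gorelik}
Let $\g=\h\oplus\q$ be a symmetric pair with $\q$ purely odd, and assume that $\tr_\q(\ad a)=0$ for $a\in\h$. Let $d$ be the product of the elements of a basis of $\q$, let $y$ be the generic point of $\q$, and put
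\begin{equation}\label{eq:T}
T=\beta(Jd),\qquad J=\Ber_\q\left(\frac{\sh(\ad y)}{\ad y}\right).
\end{equation}
Here $J$ acts by interior product, so $Jd$ is the sum of $d$ and of terms of lower degree. By \cite[\S\S 3.6, 4.3]{DP}, \emph{the class of $T$ in $U(\g)/U(\g)\h$ is a non zero $\g$-invariant}. It is this invariant which yields Gorelik's element under the twisted adjoint action. We first use it for $\h=\g_0$ and $d=x_1\cdots x_q$.

\begin{proposition}\label{prop:conductor}
Assume that $\Delta\neq0$ and that $\tr_{\g_1}(\ad a)=0$ for $a\in\g_0$. For $f\in S(\g_0)^{\g_0}$, we have $\Delta f\in\CZ$ and
$$e^{\nabla/2}(\Delta f)=\pm\ad(T)(fd).$$
\end{proposition}
\begin{proof}
The element $fd\in S(\g)$ is $\g_0$-invariant. So $u\mapsto\ad(u)(fd)$ factors through $U(\g)/U(\g)\g_0$, and $F=\ad(T)(fd)$ belongs to $S(\g)^\g$. An odd element of $\g$ lowers the degree by at most one. Hence only the leading term $\beta(d)$ of $T$ contributes to $\res F$, and
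$$\res F=\iota_{x_1}\cdots\iota_{x_q}(fd)=\pm\Delta f .$$
We conclude by theorem \ref{thm:chev}.
\end{proof}

\begin{theorem}\label{thm:normal}
Assume that $\Delta$ is cube free.

i) The algebra $\CZ$ is integrally closed in $S(\g_0)^{\g_0}$, and is an integrally closed domain.

ii) If $\tr_{\g_1}(\ad a)=0$ for $a\in\g_0$ and $\CZ$ is Noetherian, then $\CZ=S(\g_0)^{\g_0}$.
\end{theorem}
\begin{proof}
i) Let $f\in S(\g_0)^{\g_0}$ be integral over $\CZ$, and let $p$ be such that $c_p=2$. By theorem \ref{thm:iso} and lemma \ref{lem:tangent}, the image of $f$ in $\kappa_p$ is algebraic over the subfield killed by $\theta_p$. In characteristic $0$, the kernel of a derivation of a field is algebraically closed in that field. So $\theta_p(f)=0$, and $f\in\CZ$.

Now let $f$ be an element of the field of fractions of $\CZ$ which is integral over $\CZ$. It is $\g_0$-invariant, and it is a polynomial because $S(\g_0)$ is integrally closed. By what precedes, $f\in\CZ$.

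ii) By proposition \ref{prop:conductor}, $\Delta\,S(\g_0)^{\g_0}$ is an ideal of $\CZ$. If this ideal is finitely generated, then $S(\g_0)^{\g_0}$ is a finite $\CZ$-module. By i), it is equal to $\CZ$.
\end{proof}

Together with Theorem \ref{thm:A} and theorem \ref{thm:iso}, this proves Theorem \ref{thm:B}.

\subsection{Invariant polynomials of a symmetric pair.}
We apply theorem \ref{thm:chev} to the $\h$-module $V=\q$.

\begin{corollary}\label{cor:sym}
Let $\g=\h\oplus\q$ be a symmetric pair. Assume that, for some $\xi\in\q_0^*$, no non zero $v\in\q_1$ satisfies $\xi([\h_1,v])=0$. With $\nabla$ and $c$ as in subsections \ref{sub:euler} and \ref{sub:poles}, we have
$$S(\q)^\h\simeq\{f\in S(\q_0)^{\h_0} : \nabla^kf\in S(\q)\text{ for }1\le k\le c/2\}.$$
\end{corollary}

Lemma \ref{lem:tangent} has no analogue for a general pair, and $S(\q)^\h$ need not be integrally closed. The following example is a case of the theorem of \cite{AHZ}.

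\begin{example}\label{ex:sphere}
For $(\g,\h)=(\osp(2|2n),\osp(1|2n))$, the space $\q$ is the standard module of $\h$. Write $\q_0=\K s$. The quadratic invariant is $s^2+\omega$, where $\omega\in\Lambda^2$ satisfies $\omega^n\neq0$. Its square root $s\sqrt{1+\omega/s^2}$ is a rational invariant. By proposition \ref{prop:rational}, for $f\in\K[s]$ we have
$$e^{\nabla/2}f=f\big(s\sqrt{1+\omega/s^2}\big)=\sum_{k=0}^n\frac{\omega^k}{k!}\Big(\frac1{2s}\frac{d}{ds}\Big)^kf .$$
Therefore $S(\q)^\h\simeq\K[s^2,s^{2n+1}]$.
\end{example}

\subsection{Invariant differential operators.}\label{sub:duflo}
Let $M=U(\g)/U(\g)\h$. The algebra $D(\g,\h)=M^\h$ is the opposite of the algebra of endomorphisms of the $\g$-module $M$. The counit of $U(\g)$ induces a morphism of $\g$-modules $\varepsilon:M\to\K$.

\begin{proposition}\label{prop:idem}
Let $\g=\h\oplus\q$ and $T$ be as in (\ref{eq:T}), with $\q\ne0$. If $\varepsilon(T)\neq0$, then $D(\g,\h)$ is not isomorphic to $S(\q)^\h$.
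\end{proposition}
\begin{proof}
The map $m\mapsto\varepsilon(m)\,T/\varepsilon(T)$ is an idempotent endomorphism of the $\g$-module $M$. It has rank $1$, whereas $\dim M=2^{\dim\q}>1$. So $D(\g,\h)$ has an idempotent other than $0$ and $1$. The algebra $S(\q)^\h$ has none, since it is contained in an exterior algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The odd part of $\osp(1|2)$ has a basis $e,f$ such that $h=[e,f]$ satisfies $[h,e]=e$ and $[h,f]=-f$. The squares $e^2$ and $f^2$ belong to $\h=\mathfrak{sp}(2)$. Modulo $U(\g)\h$, we have
$$e\cdot ef\equiv[e^2,f]=eh-he=-e,\qquad f\cdot ef=hf-ef^2\equiv-f .$$
So the class of $1+ef$ is $\g$-invariant, and it is the class of $T$. Since $\varepsilon(1+ef)=1$, proposition \ref{prop:idem} applies. Explicitly, $D(\g,\h)\simeq\C\times\C$, while $S(\q)^\h\simeq\C[u]/(u^2)$.

The pair $(\osp(2|2n),\osp(1|2n))$ has rank one. Its restricted roots $\pm\alpha$ have multiplicity $(0|2n)$, and its little Weyl group is trivial. In this case, the Harish-Chandra isomorphism of \cite[Theorem 1.1]{RSSS} (see also \cite{Al}) states that
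$$D(\g,\h)\simeq\{f\in\C[s] : f(r)=f(-r)\text{ for }r=1,\dots,n\}.$$
This algebra contains $s^2$ and $s\prod_{r=1}^n(s^2-r^2)$, so its integral closure is $\C[s]$. The points $s=1$ and $s=-1$ lie over the same maximal ideal. By example \ref{ex:sphere}, the integral closure of $S(\q)^\h\simeq\C[s^2,s^{2n+1}]$ is also $\C[s]$, but there is exactly one point over each maximal ideal. Hence the two algebras are not isomorphic.
\end{proof}

\end{document}
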